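# Total Variation Distance Without a Common Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a fully polynomial randomized approximation scheme (FPRAS) for the total variation distance between any two structured-decomposable probabilistic circuits. It also applies to any two bounded-treewidth graphical models with hidden variables. Earlier schemes for these classes require the two models to share one decomposition of the variables, whereas here the decompositions may be unrelated. More generally, for fixed $k$ and $p\ge0$, we approximate the $\ell_p$ norm of a sum of $k$ tree tensor networks on arbitrary trees, however much cancellation occurs. In particular, we approximately count the inputs on which two OBDDs with different variable orders disagree.

## 1. Introduction

Let $P$ and $Q$ be distributions on the same $n$ variables, each given by a model that supports efficient inference. We want to approximate
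$$d_{\rm TV}(P,Q)=\tfrac12\sum_\omega|P(\omega)-Q(\omega)|$$
to relative error $\varepsilon$. Additive approximation is easy by sampling [CR14], but the distance may be exponentially small. Exact computation is #P-hard even for product distributions [BGM+23].

### Previous results

Relative approximation schemes are known for:

- product distributions [FGJW23] and Markov chains in a common order [FLL24];
- Bayesian networks of small treewidth **on the same DAG**, and a Bayesian network against the uniform distribution [BGM+24];
- certain spin systems, under restrictions on their parameters [FLY25];
- mixtures of constantly many product distributions [FFYZ26, Fu26].

The strongest result for models with hidden variables is due to Bhattacharyya, Cormode, Fu and Meel [BCFM26]. They give an FPRAS for arbitrary mixtures of products, and for two smooth structured-decomposable circuits **that respect the same vtree**, that is, the same recursive partition of the variables.

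A common vtree is a serious restriction. It fails when we compare two phylogenetic trees with different topologies, or two models whose structures were learned separately. Restructuring is sometimes possible [ZWAV25], but in general it is #P-hard (Section 7).

For different structures, *zero tests* are known. Equivalence of OBDDs with different orders is in P [FHS78]. Gurjar, Korwar, Saxena and Thierauf [GKST15] test whether a sum of $k$ read-once oblivious algebraic branching programs (ROABPs) in different orders vanishes. Their running time is polynomial, with exponent $2^{O(k)}$.

To my knowledge, no polynomial-time relative approximation was known even for two hidden Markov models that emit the variables in different orders, or for two OBDDs with different orders.

### New results

Let $\Omega=\Sigma_1\times\dots\times\Sigma_n$, where $|\Sigma_i|\le q$. A *vtree* is a rooted full binary tree with leaves $1,\dots,n$. For a node $v$, let $\Omega_v$ be the set of assignments to the variables below $v$, and let $\Omega^v$ be the set of assignments to the other variables.

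A *tree network* of width $d$ over a field $\mathbb F$ consists of a vtree and feature maps $a_v:\Omega_v\to\mathbb F^d$.

- At a leaf, $a_v$ is given by a table.
- At a node $v$ with children $v',v''$, we have $a_v(x',x'')=\beta_v(a_{v'}(x'),a_{v''}(x''))$ for a given bilinear map $\beta_v$.

The network computes $f(\omega)=\langle y_0,a_{\rm root}(\omega)\rangle$ for a given vector $y_0$.

Put $\nu(a)=|a|^p$ if $p>0$, and $\nu(a)=\mathbf 1[a\ne0]$ if $p=0$. The *mass* of a function $h$ on a finite set is
$$N(h)=\sum_\omega\nu(h(\omega)).$$

**Theorem 1.** Fix a rational $p\ge0$. Let $\mathbb F=\mathbb Q$; if $p=0$, then $\mathbb F$ may also be a finite field. Let $f_1,\dots,f_k$ be tree networks on $\Omega$, **each with its own vtree**, of total bit size $s$. Put $h=f_1+\dots+f_k$.

A randomized algorithm outputs a number in $(1\pm\varepsilon)N(h)$ with probability at least $1-\delta$, using
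$$(s/\varepsilon)^{2^{O(k)}}\log(2/\delta)$$
bit operations. The implied constant depends only on $p$. If $h\neq0$, one can also sample within total variation distance $\varepsilon$ of the distribution $\nu(h)/N(h)$, in time $(s/\varepsilon)^{2^{O(k)}}$.

The case $k=2$, $p=1$ removes the common-structure assumption.

**Corollary 2.** There is an FPRAS for $d_{\rm TV}(P,Q)$ when each of $P$ and $Q$, independently of the other, is given with rational parameters as one of the following:

1. a smooth structured-decomposable probabilistic circuit;
2. the marginal on the observed variables of a Bayesian network or Markov random field, with a tree decomposition in which each bag has polynomially many joint assignments;
3. a mixture of constantly many such models.

No lower bound on any probability is assumed.

**Corollary 3.** Each of the following has an FPRAS:

1. the number of inputs on which two OBDDs with arbitrary variable orders disagree;
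2. the size of the symmetric difference of two acyclic natural joins on the same attributes, where the two schemas are arbitrary and are part of the input;
3. the Euclidean distance between two rational tree tensor networks on different trees;
4. the number of monomials of a sum of constantly many ROABPs with arbitrary orders and polynomially bounded degrees, over $\mathbb Q$ or a finite field.

### Method

We adapt the approach of Jayaram, Samadian, Woodruff and Ye [JSWY21], who compute a subspace embedding of a database join without forming the join. For many tables, they push a sketch up the evaluation tree. For two tables, they use a pilot sample to split the rows into two kinds. Rows explained by the pilot are sampled by generalized leverage scores [CLM+15]. The other rows are found by running an implicit sampler on a residual, which still has the structure of a join.

We make such a split at every node of the vtree of $f_1$. A pilot sample writes $h$ as a low-rank part plus a residual, each of expected mass at most $\mathrm{poly}\cdot N(h)$. The network $f_1$ cancels from the residual, as in the zero test of [GKST15], so the residual can be sampled recursively. The low-rank parts are handled by bottom-up row sampling, as in [BCFM26].

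The difficulty is to combine the splits. Composing the projections along the tree would multiply their norms. Instead, we assign each point to the first node at which its residual is the larger part. We then prove that bottom-up sampling is accurate for any function that is merely *dominated* by low-rank functions, with a different dominating function allowed at each node (Lemma 6). No two projections are ever composed.

Apart from elementary probability and linear algebra, the proof is self-contained.

## 2. Preliminaries

We have $\nu(\pm1)=1$, and $\nu(a)=0$ only for $a=0$. Moreover,
$$\nu(ab)=\nu(a)\nu(b),\qquad \nu(a_1+\dots+a_t)\le t^p\max_i\nu(a_i).\tag{1}$$

For a real function $\varphi$, write $\sum\varphi$ for its sum over its domain.

A *list* $L$ is a finite sequence of entries $(x_i,w_i)$ with rational weights $w_i>0$. Points may repeat. Put $L(\varphi)=\sum_iw_i\varphi(x_i)$. The product of two lists consists of all pairs of entries, with weights multiplied. A random list is *unbiased* if $\mathbb E\,L(\varphi)=\sum\varphi$ for every $\varphi$.

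Fix a tree network. A *form at $v$* is a function $\lambda(x)=\langle y,a_v(x)\rangle$ on $\Omega_v$, where $y\in\mathbb F^d$. An *envelope at $v$* is a nonnegative linear combination of functions $\nu(\lambda)$, where each $\lambda$ is a form at $v$.

We use two standard facts about networks.

**(F1)** Let $u$ be a descendant of $v$. Fixing the variables that are not below $u$ turns any form at $v$ into a form at $u$. In particular, $f(\cdot,z)$ is a form at $u$ for every $z\in\Omega^u$.

This follows from bilinearity along the path from $u$ to $v$.

**(F2)** Let $I$ be a proper subset of the variables. A linear combination of $t$ restrictions of $f$, each of which fixes exactly the variables in $I$, is a tree network of width $td$. It is computable in polynomial time.

To see this, consider one restriction. Each fully fixed subtree becomes a constant vector. A node with one constant child becomes a linear map, which we absorb into its other child. The resulting vtree depends on $I$ but not on the fixed values. We can therefore concatenate the feature vectors of the $t$ restrictions.

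A vtree has fewer than $2n$ nodes. We assume for now that we can sample exactly from explicit rational distributions. This assumption is removed at the end of Section 5.

## 3. Sketching one network

Throughout Sections 3 and 4, fix one network of width $d\ge1$. The first lemma is a weighted version of the barycentric spanners of [AK08].

**Lemma 4.** Given a list $(x_i,w_i)_{i\le M}$ on $\Omega_v$, one can find in polynomial time a set $B$ of at most $d$ indices with two properties. The vectors $a_v(x_j)$, $j\in B$, are a basis of the span of all the $a_v(x_i)$. For every form $\lambda$ at $v$ and every $i$,
$$w_i\,\nu(\lambda(x_i))\le 2d^p\max_{j\in B}w_j\,\nu(\lambda(x_j)).\tag{2}$$

We call $B$ a *spanner*. An empty maximum is $0$.

*Proof.* Let $\rho$ be the rank of the matrix with rows $a_v(x_i)$. If $\rho=0$, take $B=\emptyset$.

Otherwise perform Gaussian elimination. At step $t=1,\dots,\rho$, choose a nonzero column. In it, choose the row $j_t$ that maximizes $w_i\nu(\text{entry in row }i)$, and let $b_t$ be this current row. Subtract multiples of $b_t$ from all rows, including row $j_t$, to clear the column. This gives
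$$a_v(x_i)=\sum_tG_{it}b_t,\qquad w_i\nu(G_{it})\le w_{j_t}.$$
The rows of $G$ indexed by $B_0=\{j_1,\dots,j_\rho\}$ form a unit triangular matrix.

For a set $B$ of $\rho$ rows, let $V(B)=\nu(\det G_B)\prod_{j\in B}w_j$. Expanding the determinant and using (1) gives
$$V(B)\le(\rho!)^p\prod_tw_{j_t}=(\rho!)^pV(B_0).$$

Start with $B=B_0$, and write $a_v(x_i)=\sum_{j\in B}c_{ij}a_v(x_j)$. While some pair has $w_i\nu(c_{ij})>2w_j$, replace $j$ by $i$ and recompute the coefficients. By Cramer's rule, each exchange more than doubles $V(B)$. So there are at most $p\log_2 d!$ exchanges.

At termination, $w_i\nu(c_{ij})\le2w_j$ for all $i$ and $j$. Applying (1) to $\lambda(x_i)=\sum_jc_{ij}\lambda(x_j)$ gives (2). ∎

We obtain sampling probabilities by peeling off spanners, a device used for sensitivity bounds in [VX12].

**Compress$(C,K)$.** The input is a list $C=(x_i,w_i)_{i\le M}$ on $\Omega_v$.

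1. Partition its entries into batches $B_1,B_2,\dots$, where $B_t$ is a spanner of the entries not in earlier batches. If that spanner is empty, let $B_t$ be any one remaining entry.
2. Let $t(i)$ be the batch number of entry $i$, and put $H=\sum_i1/t(i)$.
3. Draw $K$ entries independently, choosing $i$ with probability $1/(Ht(i))$. Give a drawn entry the weight $w_iHt(i)/K$.

**Lemma 5.** The output $L$ satisfies $\mathbb E\,L(\Phi)=C(\Phi)$ for every $\Phi$. If $0\le\Phi\le\Psi$ and $\Psi$ is an envelope at $v$, then
$$\mathbb E\,|L(\Phi)-C(\Phi)|\le\frac{2d^{p+1}(1+\ln M)}{\sqrt K}\,C(\Psi).$$

*Proof.* The first claim is immediate. There are at most $M$ batches, each with at most $d$ entries, so $H\le d(1+\ln M)$.

Entry $i$ was present when each of $B_1,\dots,B_{t(i)}$ was chosen. These batches are disjoint, so summing (2) over them gives
$$t(i)\,w_i\,\nu(\lambda(x_i))\le2d^p\,C(\nu(\lambda)).$$
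If one of these spanners was empty, then $a_v(x_i)=0$ and the inequality is trivial. Taking nonnegative combinations gives $t(i)w_i\Psi(x_i)\le2d^pC(\Psi)$.

Thus $L(\Phi)$ is the average of $K$ independent variables with values in $[0,\,2d^pH\,C(\Psi)]$. Its standard deviation is at most $2d^pH\,C(\Psi)/\sqrt K$. ∎

**Sketch$(\eta)$.** Choose $K$ so that, with $M=\max(q,K^2)$,
$$2d^{p+1}(1+\ln M)\le\eta\sqrt K.$$
A value $K=O\big((d^{p+1}\log(2q)/\eta)^3\big)$ suffices. Process the nodes from the leaves upward, with fresh randomness at each node.

- At a leaf $v$, let $C_v$ list every symbol once, with weight $1$.
- At a node $v$ with children $v',v''$, let $C_v=L_{v'}\times L_{v''}$.
- In both cases, let $L_v=\mathrm{Compress}(C_v,K)$.

Every list has a deterministic length, which is at most $M$.

Let $\Phi\ge0$ be a function on $\Omega_v$, and let $u$ be a descendant of $v$. We say that $\Phi$ is *$R$-dominated at $u$* if there is a function $\Psi_u\ge\Phi$ on $\Omega_v$ such that:

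- $\sum\Psi_u\le R$; and
- every fixing of the variables not below $u$ turns $\Psi_u$ into an envelope at $u$.

**Lemma 6.** Each $C_v$ is unbiased. If a fixed function $\Phi\ge0$ on $\Omega_v$ is $R$-dominated at every proper descendant of $v$, then
$$\mathbb E\,\Big|C_v(\Phi)-\sum\Phi\Big|\le2n\eta R.$$

The function $\Phi$ itself need not have low rank, and the algorithm need not know the functions $\Psi_u$.

*Proof.* Order the proper descendants of $v$ as $u_1,\dots,u_m$, with children before parents. Define a list $Q_t$ on $\Omega_v$ as the product of the following factors:

- the list $L_u$, for each maximal node $u$ among $u_1,\dots,u_t$;
- the full alphabet with unit weights, for each leaf below $v$ that is not among $u_1,\dots,u_t$.

These lists are used only in the analysis. The list $Q_0$ contains all of $\Omega_v$ with unit weights, and $Q_m=C_v$.

Let $u=u_t$, and condition on the first $t-1$ compressions. Then
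$$Q_{t-1}=C_u\times D,\qquad Q_t=L_u\times D,$$
where $C_u$ and $D$ are fixed. By Lemma 5, the conditional mean of $Q_t(\varphi)$ is $Q_{t-1}(\varphi)$ for every $\varphi$. So every $Q_t$ is unbiased.

The function $x\mapsto D(\Phi(x,\cdot))$ is bounded above by $x\mapsto D(\Psi_u(x,\cdot))$, which is an envelope at $u$. Lemma 5 therefore gives
$$\mathbb E\big[\,|Q_t(\Phi)-Q_{t-1}(\Phi)|\ \big|\ \text{first }t-1\text{ compressions}\big]\le\eta\,Q_{t-1}(\Psi_u).$$
The right side has expectation $\eta\sum\Psi_u\le\eta R$. Summing over the $m<2n$ steps proves the lemma. ∎

## 4. Interpolation from a pilot sample

**Lemma 7.** Given a node $v$ and $\gamma\in(0,1)$, a randomized algorithm finds points $x_1,\dots,x_\rho\in\Omega_v$, positive weights $w_1,\dots,w_\rho$, and forms $\ell_1,\dots,\ell_\rho$ at $v$, where $\rho\le d$. They have the following properties.

**(a)** For every fixed $\varphi\ge0$, we have $\mathbb E\sum_jw_j\varphi(x_j)\le\sum\varphi$.

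**(b)** With probability at least $1-\gamma$, every form $\lambda$ at $v$ satisfies
$$\lambda(x)=\sum_j\ell_j(x)\lambda(x_j)\qquad\text{for all }x\in\Omega_v,$$
and $N(\ell_j)\le\Lambda w_j$ for all $j$.

Here $\Lambda\ge1$ is an explicit polynomial in $n,q,d,\log(1/\gamma)$. The running time is polynomial in the input size and $\log(1/\gamma)$.

*Proof.* Run Sketch$(1/(8n))$ independently $J$ times, where $J>d$ is chosen below. Let $C^1,\dots,C^J$ be the resulting copies of $C_v$, each of length at most $M$. Let $A$ be their concatenation, with all weights divided by $J$.

Take the entries $(x_j,w_j)$ to be a spanner $B$ of $A$. They form a sublist of an unbiased list, which proves (a).

For (b), first fix a form $\lambda$ at $v$. By (F1), the function $\nu(\lambda)$ is $N(\lambda)$-dominated at every descendant, by itself. Lemma 6 gives $\mathbb E|C^i(\nu(\lambda))-N(\lambda)|\le N(\lambda)/4$. By Markov's inequality,
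$$\Pr\big[C^i(\nu(\lambda))<N(\lambda)/2\big]\le1/2.\tag{3}$$

We need to apply this to forms that depend on the sample, so we use a sample-compression argument [LW86]. Let $I$ be a set of at most $d$ positions in $A$. If the feature vectors at these positions are linearly independent, extend them to a basis of $\mathbb F^d$ by greedily appending standard basis vectors. The $d$ coordinates of $a_v(x)$ in this basis are forms at $v$. Call them the *coordinate forms of $I$*.

For fixed $I$, these forms depend on at most $d$ of the runs. Condition on those runs and apply (3) to the others. There are at most $(JM+1)^d$ sets $I$. Hence, except with probability
$$d\,(JM+1)^d\,2^{-(J-d)},$$
every coordinate form $\lambda$ of every $I$ has $C^i(\nu(\lambda))\ge N(\lambda)/2$ for some $i$. Choosing $J=O(d\log(2dM/\gamma))$ makes the failure probability at most $\gamma$.

Assume that this event holds, and take $I=B$. By (2), each coordinate form $\lambda$ of $B$ satisfies
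$$N(\lambda)\le2J\,A(\nu(\lambda))\le4J^2Md^p\max_jw_j\nu(\lambda(x_j)).\tag{4}$$

Let $\ell_j$ be the coordinate form belonging to $a_v(x_j)$. Then $\ell_j(x_i)=\mathbf 1[i=j]$, so (4) gives $N(\ell_j)\le\Lambda w_j$ for any $\Lambda\ge4J^2Md^p$.

A coordinate form belonging to an appended vector vanishes at every $x_j$. By (4) it has mass zero, so it vanishes on all of $\Omega_v$. Thus $a_v(x)=\sum_j\ell_j(x)a_v(x_j)$ for every $x$, which gives the interpolation identity. ∎

## 5. Proof of Theorem 1

We prove a stronger statement that is suited to induction.

**Definition.** An *$\varepsilon$-sample for $h$* is a random list $S$ on the domain of $h$ such that:

- **(S1)** $\mathbb E\,S(\varphi)\le\sum\varphi$ for every fixed $\varphi\ge0$;
- **(S2)** $\mathbb E\,|S(\varphi)-\sum\varphi|\le\varepsilon N(h)$ for every fixed $\varphi$ with $0\le\varphi\le\nu(h)$.

**Proposition 8.** An $\varepsilon$-sample for $h=f_1+\dots+f_k$ can be generated in time $(s/\varepsilon)^{2^{O(k)}}$.

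### The algorithm

If $k=0$, then $h=0$ and we return the empty list.

Otherwise put $g=f_2+\dots+f_k$, and pad all the networks to a common width $d$. From now on, nodes, forms and sketches refer to $f_1$. Set $\gamma=\varepsilon/(12n)$, let $\Lambda$ be as in Lemma 7, and put
$$\Gamma=2^{p+1}d^p\Lambda,\qquad \eta=\frac{\varepsilon}{24n^3\Gamma},\qquad \varepsilon'=\frac{\varepsilon}{3\cdot2^{p+1}n\Gamma}.$$
Accuracy parameters may be rounded down, within a constant factor, to reciprocals of integers.

**Step 1: pilot.** Apply Lemma 7 at each non-root node $v$. Using its points $x_j$ and forms $\ell_j$, define, for $x\in\Omega_v$ and $z\in\Omega^v$,
$$r_v(x,z)=g(x,z)-\sum_j\ell_j(x)\,g(x_j,z),\qquad e_v=h-r_v.$$
We call $r_v$ the *residual* and $e_v$ the *explained part*. By (F2), for each fixed $x$ the function $r_v(x,\cdot)$ is a sum of $k-1$ tree networks of width at most $d(d+1)$.

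Fix a postorder of the nodes. The *type* $\tau(\omega)$ of a point $\omega\in\Omega$ is the first non-root node $v$ with
$$\nu(r_v(\omega))>\nu(e_v(\omega)).$$
If there is no such node, the type is the root. The type of any given point can be computed in polynomial time. As in the union estimator of [KL83], taking the first such node prevents double counting.

**Step 2: sketch.** Run Sketch$(\eta)$ with fresh randomness, obtaining the lists $C_v$.

**Step 3: recursion.** For each non-root $v$ and each entry $(x,w)$ of $C_v$, recursively generate a fresh $\varepsilon'$-sample for $r_v(x,\cdot)$. For each entry $(z,w')$ of that sample, add $((x,z),ww')$ to $S$ if $\tau(x,z)=v$.

**Step 4: root.** Add to $S$ every entry of $C_{\rm root}$ whose point has the root as its type. Return $S$.

### The two parts have small mass

Let $\mathcal E$ be the event that Lemma 7(b) holds at every non-root node. Its complement has probability at most $2n\gamma$.

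On $\mathcal E$, (F1) gives $f_1(x,z)=\sum_j\ell_j(x)f_1(x_j,z)$. Therefore
$$e_v(x,z)=\sum_j\ell_j(x)\,h(x_j,z).\tag{5}$$
In particular, $e_v(\cdot,z)$ is a form at $v$ for every $z$.

By (1) and Lemma 7(b), on $\mathcal E$ we have
$$N(e_v)\le d^p\sum_jN(\ell_j)\,N(h(x_j,\cdot))\le d^p\Lambda\sum_jw_j\,N(h(x_j,\cdot)).$$
Applying Lemma 7(a) to the function $x\mapsto N(h(x,\cdot))$ gives $\mathbb E[\mathbf 1_{\mathcal E}N(e_v)]\le d^p\Lambda N(h)$. Also $N(r_v)\le2^p(N(h)+N(e_v))$. Hence
$$\mathbb E[\mathbf 1_{\mathcal E}\,2^pN(e_v)]\le\Gamma N(h),\qquad \mathbb E[\mathbf 1_{\mathcal E}\,N(r_v)]\le\Gamma N(h).\tag{6}$$

Both bounds are relative to $N(h)$, even when $N(h)$ is exponentially smaller than $N(f_1)$ and $N(g)$.

### Proof of (S1)

Condition on any outcome of Step 1, and write $\mathbb E'$ for the conditional expectation. The functions $r_v$, $e_v$ and $\tau$ are now fixed. Given $\varphi\ge0$, put
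$$\varphi_v=\varphi\cdot\mathbf 1[\tau=v],\qquad \Phi_v(x)=\sum_{z\in\Omega^v}\varphi_v(x,z).$$
At the root, the sum has one term, given by the empty assignment. The types partition $\Omega$, so $\sum\varphi=\sum_v\sum\Phi_v$.

Let $Z_v$ be the contribution to $S(\varphi)$ of the entries added at node $v$. Then $Z_{\rm root}=C_{\rm root}(\Phi_{\rm root})$. For the other nodes, (S1) for the recursive calls shows that the mean of $Z_v$, given Step 2, is at most $C_v(\Phi_v)$.

Every $C_v$ is unbiased. So, for every outcome of Step 1,
$$\mathbb E'\,S(\varphi)\le\sum\varphi.\tag{7}$$
This proves (S1).

### Proof of (S2)

Now assume $0\le\varphi\le\nu(h)$, and condition on an outcome of Step 1 that lies in $\mathcal E$. There are two sources of error.

*Error from the recursion.* Suppose that $\tau(\omega)=v$ is not the root. Since $h=e_v+r_v$ and the residual is the larger part, (1) gives
$$\nu(h(\omega))\le2^p\nu(r_v(\omega)).$$
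So $2^{-p}\varphi_v(x,\cdot)$ is an admissible test function in (S2) for $r_v(x,\cdot)$. It is fixed before the recursive call is made. Summing over the entries of $C_v$ and using unbiasedness gives
$$\mathbb E'\,|Z_v-C_v(\Phi_v)|\le2^p\varepsilon'\;\mathbb E'\!\!\sum_{(x,w)\in C_v}\!\!w\,N(r_v(x,\cdot))=2^p\varepsilon'N(r_v).\tag{8}$$
At the root this error is zero.

*Error from the sketch.* Let $v$ be any node, and let $u$ be a proper descendant of $v$. Then $u$ precedes $v$ in the postorder. So every point $\omega$ of type $v$ has $\nu(r_u(\omega))\le\nu(e_u(\omega))$, and therefore
$$\nu(h(\omega))\le2^p\nu(e_u(\omega)).$$
Viewing $e_u$ as a function on $\Omega=\Omega_v\times\Omega^v$, we obtain
$$\Phi_v(x)\le\Psi_u(x):=2^p\sum_{z\in\Omega^v}\nu(e_u(x,z)).$$

By (5) at the node $u$, fixing the variables not below $u$ turns $\Psi_u$ into an envelope at $u$. Its sum is $2^pN(e_u)$. Thus $\Phi_v$ is $R$-dominated at every proper descendant of $v$, where
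$$R=\sum_{u\ne\rm root}2^pN(e_u).$$
Step 2 is independent of Step 1, so Lemma 6 applies and gives
$$\mathbb E'\,\Big|C_v(\Phi_v)-\sum\Phi_v\Big|\le2n\eta R.\tag{9}$$

*Total error.* Summing (8) and (9) over the nodes shows that, on $\mathcal E$,
$$\mathbb E'\,\Big|S(\varphi)-\sum\varphi\Big|\le2^p\varepsilon'\sum_{v\ne\rm root}N(r_v)+4n^2\eta R.$$
Outside $\mathcal E$, (7) bounds the same quantity by $2\sum\varphi\le2N(h)$. We now average over Step 1 and use (6):
$$\mathbb E\,\Big|S(\varphi)-\sum\varphi\Big|\le\big(2^{p+1}n\varepsilon'\Gamma+8n^3\eta\Gamma+4n\gamma\big)N(h)\le\varepsilon N(h).$$
This proves (S2).

### Running time

Let $X\ge2$ bound the input size and $1/\varepsilon$. The numbers $\Lambda$, $\Gamma$, $1/\eta$ and $1/\varepsilon'$, and all list lengths in Steps 1 and 2, are $X^{O(1)}$.

All numbers in these steps also have $X^{O(1)}$ bits, for three reasons.

- A feature value is a polynomial of degree $O(n)$ in the input entries, with at most $d^{O(n)}$ terms.
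- A sketch weight is a product of fewer than $2n$ factors $Ht(i)/K$. Each $H$ is a sum of polynomially many reciprocals of polynomially bounded integers.
- Elimination and interpolation coefficients are ratios of minors of matrices whose rows are feature vectors or standard basis vectors.

Comparisons between quantities $w\nu(a)$ are exact: we raise both sides to the denominator of $p$.

There are $X^{O(1)}$ recursive calls. Each has $k-1$ networks, and its input size and inverse accuracy are $X^{O(1)}$. Filtering and reweighting their outputs costs a further factor $X^{O(1)}$. So the running time satisfies
$$T_k(X)\le X^c\,T_{k-1}(X^c)$$
for a constant $c$ depending only on $p$. Hence $T_k(X)\le X^{2^{O(k)}}$, which proves Proposition 8. ∎

### Estimation and sampling

To estimate $N(h)$, generate an $(\varepsilon/20)$-sample $S$ and output $S(\nu(h))$. By (S2) and Markov's inequality, this lies in $(1\pm\varepsilon/2)N(h)$ with probability at least $9/10$. If $h=0$, the output is exactly $0$. If $p$ is not an integer, evaluate each nonnegative term to relative error $\varepsilon/4$.

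With fair coins, rejection sampling draws from an explicit rational distribution exactly, in expected polynomial time. Stopping a run at $100$ times its expected time bound adds at most $1/100$ to the failure probability. The median of $O(\log(2/\delta))$ runs gives the stated confidence.

To sample from $\pi=\nu(h)/N(h)$, generate an $(\varepsilon/4)$-sample $S$. Choose an entry $(\omega,w)$ with probability proportional to $w\nu(h(\omega))$. If all these numbers vanish, output an arbitrary point.

Fix a set $U\subseteq\Omega$, and let $\theta$ be the probability, given $S$, that the output lies in $U$. Put
$$Y=S(\nu(h))/N(h),\qquad Y_U=S(\nu(h)\mathbf 1_U)/N(h).$$
Then $Y_U=\theta Y$, so
$$|\theta-\pi(U)|\le|1-Y|+|Y_U-\pi(U)|.$$
By (S2), the right side has expectation at most $\varepsilon/2$. Stopping at $2/\varepsilon$ times the expected time bound costs at most another $\varepsilon/2$. This completes the proof of Theorem 1. ∎

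## 6. Proofs of the corollaries

It suffices to write each model separately as a tree network of polynomial size. The conversions are standard.

**Circuits.** In a smooth structured-decomposable circuit, the inputs of a sum gate have the same scope. A product gate with scope $v$ multiplies gates whose scopes are the two children of $v$.

Let $a_v$ list the values of all gates with scope $v$. After expanding the sum gates, $a_v$ is bilinear in the two child vectors. So the circuit is a tree network whose width is at most the circuit size.

**Graphical models.** Assign each factor to a bag that contains its variables. For each observed variable $i$, attach a new leaf bag $\{i\}$ to a bag containing $i$. Give the new bag the indicator factor that this variable equals $\omega_i$. Root the decomposition at an original bag, and duplicate bags so that each has at most two children.

The sum-product message at a bag is a vector indexed by the assignments to that bag. It is linear in the message of each child. Removing constant subtrees and unary nodes as in (F2) gives a tree network for the unnormalized marginal.

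The sum of any tree network over $\Omega$ is computed exactly by replacing each leaf table with its sum. So we can normalize.

Applying Theorem 1 with $p=1$ to $P-Q$, with one network per mixture component, proves Corollary 2.

**OBDDs.** Use the vtree whose internal nodes are the prefixes of the variable order. The feature vector of a prefix is the indicator of the OBDD node that it reaches. Apply Theorem 1 with $p=0$ to the difference of the two OBDDs.

**Acyclic joins.** Treat the tables as sets, and take a join tree. Introduce one hidden variable per table, ranging over its rows. Require adjacent tables to agree on their shared attributes, and read each attribute from one table that contains it.

This is a tree-shaped graphical model with domains of polynomial size. Each tuple of the join has exactly one consistent choice of rows, and other tuples have none. So the unnormalized marginal is the indicator of the join. Apply Theorem 1 with $p=0$ to the difference of the two indicators.

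**Euclidean distance.** Take $p=2$ and then a square root.

**ROABPs.** The coefficient of $\prod_iX_i^{\omega_i}$ in an ROABP is a product of matrices, one for each $\omega_i$, taken in the order of the program. As a function of $\omega$, this is a tree network on the prefix vtree. Take $p=0$.

This proves Corollary 3. ∎

## 7. Scope of the result

A standard construction shows that the theorem does not follow by restructuring. Given a CNF formula, give each literal occurrence its own copy of the variable. One constant-width OBDD $f$ reads the copies clause by clause and checks the clauses. Another, $g$, reads them variable by variable and checks that the copies agree. Then $\sum fg$ is the number of satisfying assignments. This has three consequences.

- Converting two networks to a common vtree in polynomial time would solve #SAT. On a common vtree, $fg$ is a network of width $d^2$, and its sum is easy to compute.
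- Computing the distance exactly is #P-hard even for $p=2$, since $\sum(f-g)^2=\sum f+\sum g-2\sum fg$.
- The number of inputs accepted by $f$ and rejected by the OBDD $1-g$ equals $\sum fg$. So a one-sided difference of two OBDDs has no FPRAS unless NP = RP, although the symmetric difference has one by Corollary 3.

The exponent in Theorem 1 grows as $2^{O(k)}$, as it does in the zero test of [GKST15]. Networks on the same vtree can be added first, so only the number of distinct vtrees matters. The theorem does not give an FPRAS for an unbounded number of vtrees or for general unstructured circuits, and I have not optimized the polynomial for $k=2$.

## References

- [AK08] B. Awerbuch, R. Kleinberg. Online linear optimization and adaptive routing. *JCSS*, 2008.
- [BCFM26] A. Bhattacharyya, G. Cormode, Y. Fu, K. S. Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707, 2026.
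- [BGM+23] A. Bhattacharyya, S. Gayen, K. S. Meel, D. Myrisiotis, A. Pavan, N. V. Vinodchandran. On approximating total variation distance. IJCAI 2023.
- [BGM+24] The same authors. Total variation distance meets probabilistic inference. ICML 2024.
- [CLM+15] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford. Uniform sampling for matrix approximation. ITCS 2015.
- [CR14] C. Canonne, R. Rubinfeld. Testing probability distributions underlying aggregated data. ICALP 2014.
- [FFYZ26] W. Feng, Y. Fu, M. Yang, A. Zhang. On computing total variation distance between mixtures of product distributions. arXiv:2605.03839, 2026.
- [FGJW23] W. Feng, H. Guo, M. Jerrum, J. Wang. A simple polynomial-time approximation algorithm for the total variation distance between two product distributions. SOSA 2023.
- [FHS78] S. Fortune, J. Hopcroft, E. M. Schmidt. The complexity of equivalence and containment for free single variable program schemes. ICALP 1978.
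- [FLL24] W. Feng, L. Liu, T. Liu. On deterministically approximating total variation distance. SODA 2024.
- [FLY25] W. Feng, H. Liu, M. Yang. Approximating the total variation distance between spin systems. COLT 2025.
- [Fu26] Y. Fu. On deterministically computing total variation distance via zonotope compression. arXiv:2609.24235, 2026.
- [GKST15] R. Gurjar, A. Korwar, N. Saxena, T. Thierauf. Deterministic identity testing for sum of read-once oblivious arithmetic branching programs. CCC 2015; arXiv:1411.7341.
- [JSWY21] R. Jayaram, A. Samadian, D. P. Woodruff, P. Ye. In-database regression in input sparsity time. ICML 2021; arXiv:2107.05672.
- [KL83] R. M. Karp, M. Luby. Monte-Carlo algorithms for enumeration and reliability problems. FOCS 1983.
- [LW86] N. Littlestone, M. Warmuth. Relating data compression and learnability. Manuscript, 1986.
- [VX12] K. Varadarajan, X. Xiao. A near-linear algorithm for projective clustering integer points. SODA 2012.
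- [ZWAV25] H. Zhang, B. Wang, M. Arenas, G. Van den Broeck. Restructuring tractable probabilistic circuits. AISTATS 2025.
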